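\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\begin{document}

\title[Derived invariance of irregular fibrations]{A short proof of the derived invariance of irregular fibrations}
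\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Caucci and Lombardi: an irregular fibration over a variety of general type passes to every Fourier--Mukai partner, with birational base and derived equivalent general fibers, and the partners are $K$-equivalent if these fibers have big (anti)canonical bundle. The proof needs neither generic vanishing nor a descent theorem for kernels.
\end{abstract}

\maketitle

\section{Introduction}

In this note we revisit the question of which fibrations of a variety are detected by its derived category. Let $X$ be a smooth projective complex variety, and let $\DD(X)$ be its bounded derived category of coherent sheaves. A fibration $f\colon X\to V$ is called \emph{irregular} if $\dim V>0$ and the Albanese map of a resolution of $V$ is generically finite onto its image. We say that $V$ is of general type if such a resolution is. Our purpose is to give a simpler proof of the main theorem of Caucci and Lombardi \cite[Theorem 1.0.1]{CL}.

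\begin{theorem}\label{main}
Let $X$ and $Y$ be smooth projective complex varieties with $\DD(X)\simeq\DD(Y)$, and let $f\colon X\to V$ be an irregular fibration onto a variety of general type.
\begin{itemize}
\item[(i)] There is an irregular fibration $h\colon Y\to W$ with $W$ birational to $V$.
\item[(ii)] A general fiber of $f$ is derived equivalent to the corresponding fiber of $h$.
\item[(iii)] If $\omega_F$ or $\omega_F^{-1}$ is big for a general fiber $F$ of $f$, then $X$ and $Y$ are $K$-equivalent.
\end{itemize}
\end{theorem}

Here \emph{$K$-equivalent} means that $p_X^*\omega_X\simeq p_Y^*\omega_Y$ for some birational morphisms $p_X\colon Z\to X$ and $p_Y\colon Z\to Y$ from a smooth projective variety $Z$. Fibrations over curves were treated earlier by Lombardi and Popa \cite{LP}, and fibrations over curves and surfaces by Lombardi \cite{Lo}. Part (iii) is modeled on Kawamata's theorem for varieties with big (anti)canonical bundle \cite{Ka}.

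The same argument gives the second main result of Caucci and Lombardi \cite[Theorem 1.0.3]{CL}. Call two fibrations of $X$ \emph{equivalent} if they differ by a birational map of their bases.

\begin{theorem}\label{bij}
An equivalence $\DD(X)\simeq\DD(Y)$ induces a bijection between the equivalence classes of irregular fibrations of $X$ and of $Y$ with base of general type. Corresponding fibrations have birational bases.
\end{theorem}

The proof of Theorem \ref{main}(i) and (ii) in \cite{CL} has three stages. First, the Picard variety of the base is shown to be Rouquier-stable. This uses Koll\'ar's decomposition theorem, a theorem of Chen and Hacon from generic vanishing theory, Brion's results on non-affine groups, and the work of Popa and Schnell \cite{PS}, which relies on Mukai's theory of semi-homogeneous bundles. Second, the Stein factorizations of two morphisms to abelian varieties are identified by a theorem of Caucci, Lombardi and Pareschi \cite{CLP}. Third, the kernel is descended to a fiber product by a criterion of Lieblich and Olsson \cite{LO}. That criterion is proved by gluing complexes on a cosimplicial scheme, and its hypotheses are checked with a relative Mukai transform.

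We use none of these results. Let $\Gamma\subset X\times Y$ be the support of the kernel. Our proof rests on two observations.

\begin{enumerate}
\item Since $V$ has finitely many birational automorphisms, the morphism from $X$ to the Albanese variety of a resolution of $V$ is invariant under $\Aut^0X$. A dimension count shows that every such invariant morphism contracts the fibers of $\Gamma\to Y$. The graph of $h$ is then an image of $\Gamma$.
\item Over an affine open subset of the base, the endomorphism ring of the kernel has no nilpotents. This forces the equivalence to be linear over the base, so it localizes to the generic fibers. There, Orlov's theorem over the function field supplies a relative kernel.
\end{enumerate}

Beyond textbook material, the inputs are Orlov's representability theorem, Rouquier's isomorphism, and Matsumura's finiteness theorem for birational automorphisms. Each is stated where it is first used.

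Several ideas are borrowed, although we prove everything we need from them. The dimension count is that of Popa and Schnell \cite[\S 3]{PS}; we shorten it by using Kawamata's determinant trick \cite{Ka} in place of semi-homogeneous bundles. Reading a morphism off the support of the kernel goes back to \cite{Ka, Lo, CLP}. The linearity argument is an instance of the invariance of Hochschild cohomology, and is related to Toda's treatment of pluricanonical sections \cite{To}. The passage from generic to closed fibers is due to Morimura \cite{Mo}. Finally, as in \cite{CL}, part (iii) follows Kawamata's method, which we apply at a single point of a single fiber.

\medskip
\noindent\textbf{Notation.}
Varieties are irreducible and, unless another field is named, defined over $\CC$. Points are closed points unless called generic. A fibration is a surjective morphism with connected fibers between normal projective varieties. Equivalences are exact and linear over the ground field, and all functors on complexes are derived. We write $\OO_x$ for the skyscraper sheaf at $x$ and $\OO_\Delta$ for the structure sheaf of a diagonal. The convolution of two kernels is $\cQ\circ\cP=p_{13*}(p_{12}^*\cP\otimes p_{23}^*\cQ)$.

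\section{The largest Rouquier-stable subvariety}\label{sec:rouquier}

\subsection{The support of the kernel}
Orlov's theorem holds over any field $k$. It says that every $k$-linear exact equivalence $\DD(M)\to\DD(N)$, with $M$ and $N$ smooth projective $k$-varieties, is the integral transform of a kernel in $\DD(M\times_kN)$, unique up to isomorphism (\cite[Theorem 2.2]{Or}; see also \cite{Ol}).

For the rest of the paper we fix smooth projective varieties $X$ and $Y$ and an equivalence $\Phi\colon\DD(X)\to\DD(Y)$ with kernel $\E$. Let $p$ and $q$ be the projections of $X\times Y$ to $X$ and $Y$, and put $\Gamma=\Supp\E$. We recall some standard facts from \cite[Chapters 3, 5 and 6]{Hu}. The varieties $X$ and $Y$ have the same dimension $n$, and
\begin{equation}\label{serre}
\E\otimes p^*\omega_X\simeq\E\otimes q^*\omega_Y .
\end{equation}
The kernel of $\Phi^{-1}$ is $\E'=\E^\vee\otimes q^*\omega_Y[n]$, with the factors interchanged. Its support is again $\Gamma$, so the roles of $X$ and $Y$ are symmetric. Supports of perfect complexes commute with pullback. Hence the fibers of $\Gamma$ over $x\in X$ and $y\in Y$ are
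\[
\Gamma_x=\Supp\Phi(\OO_x)\subset Y,\qquad \Gamma_y=\Supp\Phi^{-1}(\OO_y)\subset X .
\]
These fibers are \emph{non-empty and connected}, because the two complexes have endomorphism ring $\CC$.

The next lemma is Kawamata's determinant trick.

\begin{lemma}\label{det}
Let $T$ be a smooth projective variety and $t\colon T\to X\times Y$ a morphism with image in $\Gamma$. There is an integer $r>0$ such that $t^*N^{\otimes r}\simeq\OO_T$ for every line bundle $N$ on $X\times Y$ satisfying $\E\otimes N\simeq\E$.
\end{lemma}

\begin{proof}
The support of $t^*\E$ is all of $T$, so one of its cohomology sheaves $\F$ has rank $r>0$. Take determinants in $\F\otimes t^*N\simeq\F$.
\end{proof}

\subsection{Invariant morphisms to abelian varieties}
Rouquier's theorem \cite[Th\'eor\`eme 4.18]{Ro} says that conjugation by $\Phi$ is an isomorphism of algebraic groups
\[
\varphi\colon\Aut^0X\times\Pic^0X\longrightarrow\Aut^0Y\times\Pic^0Y .
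\]
In terms of kernels (\emph{cf.} \cite[Lemma 3.1]{PS}), the equality $\varphi(\id,L)=(g,M)$ reads
\begin{equation}\label{rouq}
p^*L\otimes\E\simeq q^*M\otimes(\id\times g)_*\E .
\end{equation}
Consider the homomorphism $\Pic^0X\to\Aut^0Y$, $L\mapsto g$. Let $A_Y$ be its image and $S_X$ the identity component of its kernel. Both are abelian varieties, and $S_X$ has codimension $\dim A_Y$ in $\Pic^0X$. In the language of \cite{CL}, $S_X$ is the largest Rouquier-stable subvariety. Define $A_X\subset\Aut^0X$ in the same way from $\Phi^{-1}$.

Taking supports in \eqref{rouq} shows that $A_Y$ preserves every $\Gamma_x$. By symmetry, $A_X$ preserves every $\Gamma_y$.

\begin{lemma}\label{trivial}
Let $T$ be a smooth projective variety and $t\colon T\to X$ a morphism with image in some $\Gamma_y$. Then $t^*S_X=0$ in $\Pic^0T$.
\end{lemma}

\begin{proof}
For $L\in S_X$, formula \eqref{rouq} gives $\E\otimes(L\boxtimes M^{-1})\simeq\E$. By Lemma \ref{det} applied to $(t,y)\colon T\to X\times Y$, a fixed integer $r>0$ kills $t^*S_X$. But $S_X$ is a divisible group.
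\end{proof}

We use the rigidity lemma in the following form \cite[\S 4]{Mu}: if $M$ is a complete variety, a morphism of varieties $M\times N\to N'$ that contracts one slice $M\times\{z\}$ to a point contracts all of them.

\begin{proposition}\label{contract}
Let $b\colon X\to B$ be a morphism to an abelian variety such that $b\circ g=b$ for all $g\in\Aut^0X$. Then $b^*\Pic^0B\subset S_X$, and $b$ is constant on $\Gamma_y$ for every $y\in Y$.
\end{proposition}

\begin{proof}
Fix $y\in Y$ and $x\in\Gamma_y$, and let $o\colon A_X\to X$ be the orbit map $g\mapsto g(x)$. By rigidity, an abelian subvariety of $A_X$ that fixes $x$ fixes every point of $X$, so it is trivial. Thus $o$ is finite.

If $H$ is ample on $X$, then $o^*H$ is therefore ample. Writing $t_g$ for translation by $g\in A_X$, the line bundles
\[
o^*(g^*H\otimes H^{-1})=t_g^*(o^*H)\otimes(o^*H)^{-1}
\]
exhaust $\Pic^0A_X$ \cite[\S 8, Theorem 1]{Mu}. So $o^*\colon\Pic^0X\to\Pic^0A_X$ is surjective, and its kernel has codimension $\dim A_X$.

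The image of $o$ lies in $\Gamma_y$, so $S_X\subset\ker o^*$ by Lemma \ref{trivial}. Comparing codimensions gives $\dim A_Y\geq\dim A_X$. By symmetry equality holds, and so $S_X$ is the identity component of $\ker o^*$. As $b\circ o$ is constant, we obtain $b^*\Pic^0B\subset S_X$.

Now let $t\colon C\to X$ be the normalization of an irreducible curve in $\Gamma_y$. By Lemma \ref{trivial}, the map $(b\circ t)^*\colon\Pic^0B\to\Pic^0C$ vanishes. So does its dual $\Alb C\to B$, which means that $b\circ t$ is constant. Since $\Gamma_y$ is connected and projective, any two of its points are joined by a chain of curves. Hence $b(\Gamma_y)$ is a point.
\end{proof}

\section{Fibrations compatible with the support of the kernel}\label{sec:fib}

This section makes no assumption on the base of the fibration. For a variety over $W$, we use subscripts for its fibers and its other base changes.

\begin{theorem}\label{transfer}
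Let $s\colon X\to W$ be a fibration that is constant on $\Gamma_y$ for every $y\in Y$.
\begin{itemize}
\item[(i)] There is a unique fibration $h\colon Y\to W$ with $s(x)=h(y)$ for all $(x,y)\in\Gamma$.
\item[(ii)] We have $\DD(X_w)\simeq\DD(Y_w)$ for all $w$ in a dense open subset of $W$.
\item[(iii)] If $\omega_{X_w}$ or $\omega_{X_w}^{-1}$ is big for general $w$, then $X$ and $Y$ are $K$-equivalent.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{transfer}(i)}\label{graph}
Give the closed set $G=(s\times\id)(\Gamma)\subset W\times Y$ its reduced structure. By hypothesis the proper morphism $G\to Y$ is bijective. It is therefore a homeomorphism, so $G$ is irreducible. It is also finite and, in characteristic zero, birational. Since $Y$ is normal, it is an isomorphism. Thus $G$ is the graph of a morphism $h\colon Y\to W$, the only one with the required property.

For $w\in W$, the fiber $Y_w$ is the image of $\Gamma\cap(X_w\times Y)$. The latter set is non-empty and connected, because it maps properly onto $X_w$ with connected fibers $\Gamma_x$. So $h$ is a fibration. \qed

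\subsection{Proof of Theorem \ref{transfer}(ii)}
Let $U=\Spec R\subset W$ be a non-empty smooth affine open set over which $s$ and $h$ are smooth, and let $k$ be the fraction field of $R$. By (i),
\begin{equation}\label{saturated}
\Gamma\cap(X_U\times Y)=\Gamma\cap(X_U\times Y_U)=\Gamma\cap(X\times Y_U).
\end{equation}
So the restrictions $\E_U$ and $\E'_U$ of the two kernels to $X_U\times Y_U$ have support proper over both factors. They therefore define integral transforms between $\DD(X_U)$ and $\DD(Y_U)$.

\begin{claim}\label{linear}
The transform $\Phi_U\colon\DD(X_U)\to\DD(Y_U)$ with kernel $\E_U$ is an $R$-linear equivalence.
\end{claim}

\begin{proof}
Restrict the isomorphism $\E'\circ\E\simeq\OO_\Delta$ to $X_U\times X_U$. The left side is the direct image of a complex on $X_U\times Y\times X_U$. By \eqref{saturated}, the support of this complex lies in the open set $X_U\times Y_U\times X_U$, so the direct image can be computed there. This gives $\E'_U\circ\E_U\simeq\OO_\Delta$, and likewise $\E_U\circ\E'_U\simeq\OO_\Delta$. Hence $\Phi_U$ is an equivalence.

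For the same reason, $\E_U\circ(-)$ is an equivalence $\DD(X_U\times X_U)\to\DD(X_U\times Y_U)$. It sends $\OO_\Delta$ to $\E_U$, so the ring
\[
\End(\E_U)\simeq\End(\OO_\Delta)=H^0(X_U,\OO_{X_U})
\]
has no non-zero nilpotents.

For $a\in R$, the function $p^*s^*a-q^*h^*a$ vanishes on the support of $\E_U$. Some power of it thus kills all cohomology sheaves of $\E_U$. An endomorphism of a bounded complex that is zero on cohomology is nilpotent. So this function acts nilpotently on $\E_U$, and hence as zero. In other words, the two actions of $R$ on $\E_U$ coincide. Since $\Phi_U(\F)=q_*(p^*\F\otimes\E_U)$, it follows that $\Phi_U(a\cdot\id_\F)=a\cdot\id_{\Phi_U(\F)}$ for all $\F$.
\end{proof}

Next we pass to the generic fibers. If $M$ is smooth and projective over $U$, flat base change gives
\begin{equation}\label{localize}
\Hom_{\DD(M_k)}(\F_k,\G_k)=\Hom_{\DD(M)}(\F,\G)\otimes_Rk\qquad\text{for }\F,\G\in\DD(M).
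\end{equation}
Thus every morphism $\F_k\to\G_k$ extends to $M$ after multiplication by a non-zero element of $R$. Coherent sheaves on $M_k$ extend as well. Taking cones, we see that every object and every distinguished triangle of $\DD(M_k)$ comes from $\DD(M)$, up to isomorphism. Consequently Claim \ref{linear} and \eqref{localize} show that $\F_k\mapsto\Phi_U(\F)_k$ is a $k$-linear exact equivalence
\[
\DD(X_k)\simeq\DD(Y_k).
\]

By Orlov's theorem over $k$, this equivalence and its inverse have kernels on $X_k\times_kY_k$ whose convolutions, in either order, are isomorphic to $\OO_\Delta$. Extend these kernels to objects $\cP$ and $\cQ$ of $\DD(X_U\times_UY_U)$, and form the convolutions $\cQ\circ\cP$ and $\cP\circ\cQ$ relative to $U$. As $X_U$ and $Y_U$ are smooth and projective over $U$, relative convolution commutes with restriction to the generic fiber and to closed fibers.

By \eqref{localize}, there are morphisms $\cQ\circ\cP\to\OO_\Delta$ and $\cP\circ\cQ\to\OO_\Delta$ that are isomorphisms on the generic fiber. The supports of their cones map to proper closed subsets of $U$. For $w$ outside these subsets, $\cP_w$ and $\cQ_w$ are kernels of mutually inverse equivalences between $\DD(X_w)$ and $\DD(Y_w)$. \qed

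\subsection{Proof of Theorem \ref{transfer}(iii)}
Choose $w\in U$ such that $\pm K_{X_w}=\pm K_X|_{X_w}$ is big. By Kodaira's lemma, $\pm mK_{X_w}\sim H+D$ for some $m>0$, with $H$ ample and $D$ effective. Pick $x\in X_w\setminus D$ and $y\in\Gamma_x$, so that $x\in\Gamma_y\subset X_w$.

We claim that $\Gamma_y=\{x\}$. If not, by connectedness $x$ lies on an irreducible curve $C\subset\Gamma_y$. Then $\pm K_X\cdot C>0$, since $C\not\subset D$. But \eqref{serre} and Lemma \ref{det}, applied to the normalization of $C\times\{y\}$, give $K_X\cdot C=0$. This proves the claim.

By semicontinuity of fiber dimension and connectedness, the fibers of $\Gamma\to Y$ are single points over a non-empty open set $Y^\circ$. As in \S\ref{graph}, over $Y^\circ$ the set $\Gamma$ is the graph of a morphism $\gamma\colon Y^\circ\to X$. This morphism is injective. Indeed, if $\gamma(y_1)=\gamma(y_2)$, then the support of $\Phi^{-1}(\OO_{y_1})^\vee\otimes\Phi^{-1}(\OO_{y_2})$ is exactly one point. Its hypercohomology, which is $\mathrm{Ext}^*(\OO_{y_1},\OO_{y_2})$, is then non-zero, so $y_1=y_2$. As $\dim X=\dim Y$, it follows that $\gamma$ is birational.

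Let $Z$ be a projective resolution of the closure of the graph of $\gamma$, with birational projections $p_X$ and $p_Y$. Write
\[
K_Z\sim p_X^*K_X+E_X\sim p_Y^*K_Y+E_Y,
\]
where $E_X$ and $E_Y$ are effective and exceptional for $p_X$ and $p_Y$, respectively. Since $Z$ maps into $\Gamma$, formula \eqref{serre} and Lemma \ref{det} give $rE_X\sim rE_Y$ for some $r>0$. An effective exceptional divisor is the only member of its linear system. Hence $E_X=E_Y$, and $p_X^*\omega_X\simeq p_Y^*\omega_Y$. \qed

\section{Irregular fibrations over varieties of general type}\label{sec:main}

Let $f\colon X\to V$ be an irregular fibration, and let $B$ be the Albanese variety of a resolution of $V$. The composition $X\to V\dashrightarrow B$ is a morphism $b$, as is every rational map from a smooth variety to an abelian variety. Let
\begin{equation}\label{stein}
X\xrightarrow{\ s\ }W\xrightarrow{\ c\ }B
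\end{equation}
be its Stein factorization.

\begin{lemma}\label{model}
The fibrations $f$ and $s$ are equivalent and have the same general fibers. If $V$ is of general type, then $b\circ g=b$ for all $g\in\Aut^0X$.
\end{lemma}

\begin{proof}
The fields $\CC(V)$ and $\CC(W)$ are both finite over $\CC(b(X))$ and algebraically closed in $\CC(X)$. So both equal the algebraic closure of $\CC(b(X))$ in $\CC(X)$. We get an isomorphism $\sigma\colon V^\circ\to W^\circ$ of dense open sets, with $s=\sigma\circ f$ on $f^{-1}(V^\circ)$ and $f=\sigma^{-1}\circ s$ on $s^{-1}(W^\circ)$. In particular these two preimages coincide, which proves the first assertion.

The morphism $X\times\Aut^0X\to B$, $(x,g)\mapsto b(g(x))-b(x)$, contracts $X\times\{\id\}$. By rigidity,
\[
b(g(x))=b(x)+\tau(g)
\]
for a morphism $\tau\colon\Aut^0X\to B$ with $\tau(\id)=0$. Thus $g$ preserves the subfield $\CC(b(X))$, and hence its algebraic closure $\CC(V)$ in $\CC(X)$. So $g$ induces a birational automorphism of $V$. This automorphism determines $\tau(g)$, because $b$ factors rationally through $V$.

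By Matsumura's theorem, a variety of general type has only finitely many birational automorphisms (\cite{Ma}; see also \cite[\S 14]{Ue}). So $\tau$ has finite image. Since $\Aut^0X$ is connected, $\tau=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{model} and Proposition \ref{contract}, the morphism $b=c\circ s$ is constant on every $\Gamma_y$. As $c$ is finite and $\Gamma_y$ is connected, so is $s$. Theorem \ref{transfer}(i) now gives a fibration $h\colon Y\to W$. It is irregular because $W$ is birational to $V$, and this proves (i). Since $f$ and $s$ have the same general fibers, (ii) and (iii) follow from the corresponding parts of Theorem \ref{transfer}. \qed

\subsection{Proof of Theorem \ref{bij}}
Up to isomorphism, \eqref{stein} depends only on the equivalence class of $f$. So $f\mapsto h$ is well defined on classes, and it preserves the birational type of the base.

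Now apply the same construction to $h$ and $\Phi^{-1}$. The finite morphism $c$ induces the Albanese map on a resolution of $W$, so the factorization \eqref{stein} attached to $h$ is $c\circ h$ itself. The construction therefore returns the unique fibration $s'\colon X\to W$ with $s'(x)=h(y)$ for all $(x,y)\in\Gamma$. This is $s$, which is equivalent to $f$. By symmetry, the maps on classes defined by $\Phi$ and $\Phi^{-1}$ are mutually inverse. \qed

\end{document}
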